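\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Ka}{K^{\mathrm{alg}}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\Kt}{K^{\mathrm{t}}}
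\title{On logarithmic good reduction of algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove a necessary and sufficient criterion for logarithmic good reduction of smooth projective surfaces in residue characteristic $p>5$. Apart from one class of ruled surfaces, there are exactly two obstructions: wild ramification of $\ell$-adic cohomology, and a drop in the weights of pluricanonical forms under base change.
\end{abstract}
\tableofcontents

\section{Introduction}
Fix a complete discretely valued field $K$ with ring of integers $\Og_K$, uniformiser $\pi$, and algebraically closed residue field $k$ of characteristic $p>5$. The characteristic of $K$ may be $0$ or $p$. We write $\Kt\subseteq\Ks\subseteq\Ka$ for the tame, separable and algebraic closures, and $P=\Gal(\Ks/\Kt)$ for the wild inertia group. A closed point of a $K$-variety is \emph{tame} if its residue field embeds into $\Kt$. A \emph{surface} $X$ over $K$ will be smooth, projective and geometrically integral, and a \emph{model} of $X$ is a normal, flat and projective $\Og_K$-scheme with generic fibre $X$.

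One says that $X$ has \emph{logarithmic good reduction} if it is the generic fibre of a proper $\Og_K$-scheme which is log smooth for the log structures defined by the special fibres. By a theorem of Nakayama \cite{Nak}, such an $X$ is \emph{cohomologically tame}: the group $P$ acts trivially on all $H^i(X_{\Ka},\Q_\ell)$, where $\ell\ne p$. (For surfaces this condition does not depend on $\ell$. Use the Picard variety in odd degrees, and then the independence of the alternating sum of traces \cite{Och}.) A logarithmic N\'eron--Ogg--Shafarevich criterion would be a converse to Nakayama's theorem. The naive converse is false for surfaces, and the purpose of this paper is to identify exactly what is missing from it.

For a model $\X$ with reduced special fibre $D$, put $K^{\log}_\X:=K_{\X/\Og_K}+D-\X_k$. Each component of $D$ defines a \emph{divisorial valuation} $\nu$ of the function field, which we normalise by $\nu(\pi)=1$. The weights in the next definition are those of Musta\c t\u a and Nicaise \cite{MN}, up to normalisation.

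\begin{definition}
Let $\omega\neq0$ be a rational $n$-canonical form on $X$. For a divisorial valuation $\nu$, write $\omega=\phi\,\omega_0$, where $\omega_0$ generates $\Og(nK^{\log}_\X)$ at the generic point of the corresponding component, and put
$$\wt_\nu(\omega):=\nu(\phi),\qquad \wt(\omega):=\inf_\nu\wt_\nu(\omega).$$
Over a finite extension $L$ of $K$ we keep the normalisation $\nu(\pi)=1$. We call $\omega$ \emph{stable} if $\wt(\omega_L)=\wt(\omega)$ for all finite extensions $L$ of $K$.
\end{definition}

The weight is a birational invariant. For a regular form it can be read off from the components of any one regular model with normal crossings.

We call $X$ \emph{exceptional} if it is geometrically ruled and its Albanese torsor is a curve of genus one without tame points. We leave these surfaces aside, as cohomology already fails to decide the question for such curves (see the introduction of \cite{BS}). For all other surfaces we prove

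\begin{theorem}\label{main}
Let $X$ be a surface over $K$ which is not exceptional. The following are equivalent:\\
(i) $X$ has logarithmic good reduction;\\
(ii) $X$ is cohomologically tame, and all non-zero regular pluricanonical forms on $X$ are stable;\\
(iii) $X$ is cohomologically tame, and $\wt(\omega_L)\geq\wt(\omega)$ for all such forms $\omega$ and the single field $L=K(\pi^{1/p})$.\\
If these conditions hold, then $X$ has a regular and projective log smooth model.
\end{theorem}

No fibration is assumed, the field is not extended, and $X$ is not modified. The condition on forms is empty in negative Kodaira dimension. In particular, every cohomologically tame geometrically rational surface has logarithmic good reduction. The theorem also has the following consequence, in which weights no longer appear.

\begin{corollary}\label{cor}
Let $X$ be a surface over $K$ which is not exceptional.\\
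(i) If $X$ is cohomologically tame and birational to a surface with logarithmic good reduction, then $X$ has logarithmic good reduction.\\
(ii) If $X$ acquires logarithmic good reduction (for instance, semistable reduction) over a tame extension of $K$, then it has logarithmic good reduction over $K$.
\end{corollary}

For many surfaces, including surfaces of general type, cohomology alone is enough.

\begin{theorem}\label{fibred}
Let $f\colon X\to C$ be a morphism from a surface onto a smooth projective curve with a tame point. Assume that the generic fibre is smooth and geometrically connected of genus $g\geq1$, and that $p>2g+1$. If $g=1$, assume also that the generic fibre has a divisor of degree prime to $p$, and that fewer than $p$ geometric fibres are multiple. Then $X$ has logarithmic good reduction if and only if it is cohomologically tame. The same equivalence holds for all Enriques surfaces.
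\end{theorem}

The assumptions for $g=1$ hold if $f$ has a section. The bound on $p$ is sharp: the last section contains a counterexample with $p=2g+1$. It also shows that the condition on forms cannot be dropped from Theorem \ref{main}.

Cohomological criteria for logarithmic good reduction are due to Saito \cite{Sai} and Stix \cite{Stix} for curves, and to Bellardini and Smeets \cite{BS} for Abelian varieties. Our starting point is the work of Overkamp and Smeets \cite{OS}. Under tameness conditions on auxiliary cohomology groups, they show that an elliptic surface with a section has a \emph{modification} with logarithmic good reduction. Theorem \ref{fibred} removes the auxiliary conditions and the modification, and allows higher genus. They also treat $p=5$, which our method does not reach. We follow them in applying Saito's theorem twice, and we use their result on removing horizontal log structure.

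The necessity of stability is not difficult. The relation of weights to wild ramification and to log smooth models has been studied by Temkin \cite{Tem} and by Jonsson and Nicaise \cite{JN}. The new point is sufficiency. We show that stability forces a minimal dlt model to be, locally, either toric or a quotient of a family of rational double points by a diagonalisable group scheme. Weighted blow-ups then improve the double points until they disappear, unless one of them produces a vanishing cycle moved by $P$. The study of such models through index one covers goes back, in the semistable case, to Kawamata \cite{Kaw}; see \cite{GJ} for the resolution of dlt models of complex $K$-trivial surfaces. In our setting, both the multiplicities and the orders of the group schemes may be divisible by $p$.

\section{Auxiliary results on log smooth models}
A \emph{point} of a model will always be a closed point. We use multi-index notation $z^m=z_1^{m_1}\cdots z_n^{m_n}$.

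Suppose that $\X$ is regular at $x$, and that $\pi=uz^m$ in $\widehat\Og_{\X,x}$, where $u$ is a unit, all $m_i>0$, and $z_1,\dots,z_n$ are part of a regular system of parameters. By Kato's criterion \cite[Theorem 3.5]{Kato}, $\X$ is log smooth at $x$ if and only if
\begin{equation}\label{crit}
p\nmid m_i\text{ for some }i,\quad\text{or}\quad u\text{ has non-zero differential on }\{z=0\}\text{ at }x.
\end{equation}

\begin{definition}
A complete local $\Og_K$-algebra is \emph{toric} if it is the completed local ring of an fs log scheme $\Y$, log smooth over $\Og_K$, at a closed point of the special fibre. The log structure may be non-trivial on $\Y_K$. A point $x$ of a model $\X$ is \emph{toric} if $\widehat\Og_{\X,x}$ is. It is \emph{wild} if $P$ acts non-trivially on the stalk $(R^2\Psi\Q_\ell)_x$ of the nearby cycles.
\end{definition}

By Artin approximation, all points near a toric point are toric. By the formal base change theorem \cite[Corollary 6.6.4]{Fu}, the stalks of the nearby cycles at $x$ are the cohomology groups of $\Spec(\widehat\Og_{\X,x}\otimes_{\Og_K}\Ka)$.

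\begin{lemma}\label{resolve}
Let $\X$ be a model of a surface $X$.\\
(i) A toric point is not wild.\\
(ii) If all points of $\X$ are toric, then $X$ has a regular log smooth model.\\
(iii) If all but finitely many points are toric and $X$ is cohomologically tame, then no point is wild.
\end{lemma}
\begin{proof}
We use the following facts about a log regular scheme $\Y$ with a chart \cite{Niz}. Its singular locus is a union of strata. The normalised blow-up of a monomial ideal is a log blow-up, and so preserves log smoothness. One can make $\Y$ regular by such blow-ups with centres over the singular locus, and the boundary then has normal crossings. Moreover, in the regular case, horizontal boundary components can be removed without losing log smoothness \cite[Proposition 4.2]{OS}.

(i) After shrinking, the scheme $\Y$ of the definition has regular generic fibre. By the facts above, a modification of its special fibre is log smooth for the vertical log structure. The nearby cycles of this modification are tame \cite{Nak}, and the claim follows by proper base change.

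(ii) Let $\X_0=\X$, and let $\X_{j+1}$ be the normalised blow-up of the reduced singular locus of $\X_j$. Over the generic points of the curves in the singular locus of $\X$, this is Lipman's resolution process \cite{Lip}. Hence, for large $j$, the singular locus of $\X_j$ lies over finitely many points of $\X$. The process commutes with completion, so over each $\widehat\Og_{\X,x}$ it is induced by a log blow-up of the corresponding $\Y$. Over each of the finitely many remaining points $x$, we continue with monomial blow-ups which resolve $\Y$. Their ideals contain a power of $\m_x$, so they descend from the completion. We obtain a regular model which satisfies (\ref{crit}) everywhere.

(iii) As $P$ is a pro-$p$ group, $R\Psi\Q_\ell$ is the direct sum of its $P$-invariant part and a constructible complement. By (i), the complement has finite support. Its stalks are therefore direct summands of $H^*(X_{\Ka},\Q_\ell)$, and so they vanish.
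\end{proof}

\begin{lemma}\label{blowup}
If $X$ has a regular log smooth model $\X$, then so does its blow-up at a tame point $y$.
\end{lemma}
\begin{proof}
Let $x$ be the specialisation of $y$, and write $\pi=uz^m$ at $x$. Since $p\nmid[\kappa(y):K]$, some $m_i$ is prime to $p$, and we may absorb $u$ into $z_i$. We can then add the remaining coordinate hyperplanes to the boundary without losing log smoothness. Hence the blow-up of $x$ is regular and log smooth. After finitely many such blow-ups, the closure of $y$ is regular and meets a single branch of the special fibre transversally. It is then an intersection of coordinate hyperplanes, and the same argument applies to its blow-up.
\end{proof}

Actions of diagonalisable group schemes will be described by gradings, with $\Og_K$ in degree zero. If $z_1,\dots,z_n$ are homogeneous and $z^m$ has degree zero, we call $m$ \emph{admissible} if it is not $p$ times the exponent of another monomial of degree zero in the $z_i$.

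\begin{lemma}\label{quot}
(i) Let $R$ be a complete regular local $\Og_K$-algebra with residue field $k$, graded by a finite Abelian group, with homogeneous regular parameters $z_1,\dots,z_n,y_1,\dots,y_l$. Assume that $\pi=z^m$ with $m$ admissible, or that $\pi=(1+y_1)z^m$ with $\deg y_1=0$. Then $R_0$ is toric.\\
(ii) Let $S$ be an algebra of finite type over $T=\Og_K[z]/(\pi-z^m)$, graded by a finitely generated Abelian group $\Gamma$, with the $z_i$ homogeneous and $m$ admissible. Assume that the degrees of the homogeneous units of $S$ have finite index in $\Gamma$. If $S$ is smooth over $T$ at a closed point $y$ of $\{z=0\}$, then the completion of $S_0$ at the image of $y$ is toric.
\end{lemma}
\begin{proof}
Let $M$ be an fs monoid with $M^{\mathrm{gp}}$ torsion-free, and let $\mu\in M\setminus pM^{\mathrm{gp}}$. Then $\Og_K[M]/(\pi-\chi^\mu)$ is log smooth by Kato's criterion. This proves (i): take for $M$ the monomials of degree zero in the parameters, with $y_1$ replaced by $(1+y_1)^{\pm1}$ in the second case.

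For (ii), let $\n$ be the ideal generated by the homogeneous elements vanishing at $y$. The degrees of the other homogeneous elements form a subgroup $\Gamma_1$, and the orbit of $y$ is $\Spec S/\n\cong\Spec k[\Gamma_1]$. Divide $\Gamma$ by the prime-to-$p$ torsion of $\Gamma_1$. This preserves admissibility, and locally replaces $S_0$ by a finite \'etale extension. So we may assume that the torsion of $\Gamma_1$ is a $p$-group.

Choose homogeneous $\theta_i\notin\n$ whose degrees form a generating set of $\Gamma_1$ of minimal size, and invert them; this does not affect the completion. Their differentials form a basis of the cotangent space of the orbit. Hence we can add homogeneous $x_j\in\n$ such that $T[\theta^{\pm1},x]\to S$ is \'etale at $y$, and so along the orbit. The orbit of $y$ maps isomorphically onto its image. Thus the map is an isomorphism on all infinitesimal neighbourhoods of the orbits. The degree zero part of the Rees algebra of $\n$ is finitely generated, so the ideals $(\n^j)_0$ define the $\n_0$-adic topology. It follows that $S_0$ and $T[\theta^{\pm1},x]_0$ have the same completion, and the latter ring has the form considered above.
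\end{proof}

\section{Quotients of families of rational double points}
In this section $x$ is a point of a model $\X$ of a surface $X$, and $A=\widehat\Og_{\X,x}$.

\begin{definition}
A \emph{chart} at $x$ is a finite local $A$-algebra $R$, graded by a finite Abelian group $\Gamma$ with $R_0=A$, together with a homogeneous element $z$, such that\\
(i) $z^m=\pi$ for an admissible $m$,\\
(ii) $R$ is flat over $\Og':=\Og_K[z]/(z^m-\pi)$, and $R/(z)$ is a rational double point, and\\
(iii) $R_\gamma R_{-\gamma}$ generates the unit ideal of $A[1/\pi]$ for all $\gamma\in\Gamma$.\\
The chart is \emph{centred} if all homogeneous units have degree zero. Its \emph{type} is that of $R/(z)$, and types are well-ordered by
$$A_1<A_2<\cdots<D_4<D_5<\cdots<E_6<E_7<E_8.$$
\end{definition}

Being centred means that the maximal ideal is homogeneous. In general, the degrees of the homogeneous units form a $p$-group, by Hensel's lemma. If $R$ has all the properties above except that it is only semi-local, we divide $\Gamma$ by the prime-to-$p$ part of this group of degrees. Each local factor of $R$ with singular special fibre is then a chart. Condition (iii) implies that every $\gamma\in\Gamma$ occurs as a degree in every non-zero graded quotient of $R[1/\pi]$. We write $K'$ for the fraction field of $\Og'$.

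\begin{lemma}\label{factor}
Suppose that $\Gamma$ is generated by $\deg z$. Then $R\otimes_{\Og'}L$ is regular for all finite extensions $L$ of $K'$, and $\Spec(R\otimes_{\Og'}\Ka)$ is a $P$-stable open and closed subscheme of $\Spec(A\otimes_{\Og_K}\Ka)$.
\end{lemma}
\begin{proof}
Let $r$ be the order of $\deg z$, and put $h=z^r\in A$. Then $h^{m/r}=\pi$ and $p\nmid m/r$. The ring $R[1/\pi]=A[1/\pi][z]/(z^r-h)$ is the direct factor of $A\otimes_{\Og_K}K'$ on which $h$ equals a fixed root $\pi^{r/m}\in\Kt$. Finally, $A\otimes_{\Og_K}L$ is regular, because $X_L$ is regular and $\X$ is excellent.
\end{proof}

\subsection{Charts which are not centred}
The next result explains how wild ramification enters.

\begin{proposition}\label{noncentred}
If $x$ has a chart which is not centred, then $x$ is toric, or wild, or has a centred chart of strictly smaller type.
\end{proposition}
\begin{proof}
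\emph{Step 1: the chart is a family of nodal curves.} Let $\Gamma_1\neq0$ be the group of degrees of homogeneous units. Put $B=R/(z)$, and let $\n\subset B$ be generated by the homogeneous non-units, so that $B/\n\cong k[\Gamma_1]$. As in Lemma \ref{quot}, choose three homogeneous coordinates on $B$: units $\theta_i\equiv1$ whose degrees minimally generate $\Gamma_1$, and elements $x_j\in\n$. The equation $F$ of $B$ can be taken homogeneous. Its partial derivatives and the minors of its Hessian are then homogeneous, so those which vanish at the closed point lie in $\n$.

If $B$ has type $D$ or $E$, the first derivatives and the $2\times2$ minors generate a proper ideal of $B$ of colength at most $3$. This is seen from the normal forms in Lemma \ref{normal} below, and it contradicts $|\Gamma_1|\geq p$. So $B$ has type $A$. Its Tjurina algebra is then generated by one element, its tangent space is the kernel of the Hessian, and it surjects onto $k[\Gamma_1]$. Hence there is only one unit coordinate $\theta$, and the Hessian is non-degenerate in $x_1,x_2$.

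Lift the coordinates to homogeneous elements of $R$, and put $\Lambda=\Og'[[\theta-1]]$. We apply the Morse lemma over $\Lambda$. The critical point has homogeneous coordinates, and the substitutions which remove the terms of order at least $3$ are homogeneous. We obtain
$$R=\Lambda[[x_1,x_2]]/(Q(x_1,x_2)-g),$$
with $Q$ a non-degenerate quadratic form, $g\in\m_\Lambda\setminus(z)$, and a homogeneous equation.

\emph{Step 2: reduction to $\Gamma=\langle\deg z\rangle$.} Since $(\Lambda/g)[1/\pi]$ is a non-zero graded quotient of $R[1/\pi]$, the group $\Gamma$ is generated by $\deg z$ and $\deg\theta$. Let $j$ be the index of $\Gamma'=\langle\deg z\rangle$; it is a power of $p$. Multiplying $x_1$, $x_2$ and the equation by powers of $\theta$, we may assume that their degrees lie in $\Gamma'$. Then
$$R':=\bigoplus_{\gamma\in\Gamma'}R_\gamma=\Og'[[\theta^j-1,x_1,x_2]]/(Q-g).$$
The order of $g\bmod z$ is divided by $j$ in passing to $R'$. If $\deg\theta^j=0$, then $j>1$. In that case either $R'$ is a centred chart of smaller type, or $R'/(z)$ is regular and $x$ is toric by Lemma \ref{quot}(i). Otherwise we replace $(R,\theta)$ by $(R',\theta^j)$.

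\emph{Step 3: the remaining case is wild.} Now $\Gamma=\langle\deg z\rangle$ has some order $r$, and $\deg\theta\ne0$ has $p$-power order. So some monomial $z^{r/p}\theta^b$ has degree zero. Let $U=\Spec(R\otimes_{\Og'}\Ka)$. By Lemma \ref{factor}, $P$ acts on $U$. The action is compatible with the projection to $\Spec(\Lambda\otimes_{\Og'}\Ka)$, because that projection is induced by $\Lambda_0\subset A$.

The same lemma shows that the zeros $a_1,\dots,a_e$ of $g$ over $\Ka$ are simple. They are therefore geometric points of the \'etale $K$-algebra $(\Lambda/g)_0[1/\pi]$. At each of them, the function $z^{r/p}\theta^b$ has valuation $r/(pm)\notin\Z_{(p)}$. Hence $P$ fixes none of them, and in particular $e\geq p$.

Over a large enough extension $L$, the equation of $R\otimes_{\Og'}\Og_L$ becomes $x_1x_2=\prod_i(\theta-a_i)$. Blowing up the ideals $(x_1,\prod_{l\leq i}(\theta-a_l))$ gives the usual simultaneous resolution. It is smooth over $\Og_L$, and its fibre over the origin is a chain of rational curves $C_1,\dots,C_{e-1}$. By smooth and proper base change, the degrees on these curves identify $H^2(U,\Q_\ell(1))$ with $\Q_\ell^{e-1}$. Up to a common sign, the class $c_i$ of $\{x_1=\theta-a_i=0\}$ has degree $1$ on $C_i$, degree $-1$ on $C_{i-1}$, and degree $0$ on the other curves. The other component of the fibre over $a_i$ has class $-c_i$. As $e\geq3$, we have $c_l\neq\pm c_i$ for $l\neq i$. Thus an element of $P$ which moves $a_i$ also moves $c_i$.
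\end{proof}

\subsection{Weighted blow-ups of centred charts}
\begin{lemma}\label{normal}
A centred chart can be written as $\Og'[[x_1,x_2,x_3]]/(F)$ with $x_i$ and $F=F_0+\sum_Ia_Ix^I$ homogeneous, where $a_I\in z\Og'$, and where $F_0$ and the monomials $x^I$ are as follows:
$$\begin{array}{lll}
A_{e-1}: & Q(x_1,x_2)+x_3^e; & x_3^i\ \ (i<e),\\
D_n: & x_1^2+x_2^2x_3+x_3^{n-1}; & x_2,\ x_3^i\ \ (i\leq n-2),\\
D_4,E_6,E_8: & x_1^2+x_2^3+x_3^d\ \ (d=3,4,5);\quad & x_3^i,\ x_2x_3^i\ \ (i\leq d-2),\\
E_7: & x_1^2+x_2^3+x_2x_3^3; & x_2,\ x_2x_3,\ x_3^i\ \ (i\leq4).
\end{array}$$
Here $Q$ is $x_1x_2$ or $x_1^2+x_2^2$. In any such presentation, some $a_I$ is non-zero.
\end{lemma}
\begin{proof}
Start with any homogeneous coordinates and equation, and first work modulo $z$. In suitable homogeneous coordinates, the quadratic part is an orthogonal sum of forms $x_ix_j$ and $x_i^2$. If its rank is at least two, the Morse lemma gives the first line. Otherwise, completing the square gives $x_1^2+\varphi(x_2,x_3)$, where $\varphi$ has non-zero cubic part.

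We can arrange that this cubic is $x_2^3$, $x_2^2x_3$, $x_2^2x_3+x_3^3$ or $x_2^3+x_3^3$. This is clear if $\deg x_2=\deg x_3$. If not, a homogeneous cubic is a monomial, or a binomial of one of the last two kinds with $\deg x_2-\deg x_3$ of order $2$ or $3$. The usual reduction to the normal forms for $p>5$ (see \cite{Art}) now consists of steps which remove a monomial of the equation, either by a substitution $x_i\mapsto x_i+(\text{term})$ or by multiplication with $1+(\text{term})$. Since the equation is homogeneous, so is each step. This gives $F_0$.

The listed monomials span the Tjurina algebra of $F_0$. Suppose that $F$ has the required form modulo $z^j$, with error $z^jG$. Modulo $z$, write $G=\sum c_Ix^I+hF_0+\sum h_i\partial_iF_0$ with homogeneous terms. Substituting $x_i\mapsto x_i-z^jh_i$ and multiplying by $1-z^jh$ gives the required form modulo $z^{j+1}$. This process converges.

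If all $a_I$ vanished, then $\Og'$ would be a graded quotient of $R$, so that $\Gamma=\langle\deg z\rangle$. But $R[1/\pi]$ would be singular along $x_1=x_2=x_3=0$, contrary to Lemma \ref{factor}.
\end{proof}

\begin{proposition}\label{step}
Suppose that $x$ has a centred chart. Then there is a blow-up $\X'\to\X$ of an $\m_x$-primary ideal with the following properties: $\X'$ is a model, all but finitely many points above $x$ are toric, and each of the others is wild or has a centred chart of strictly smaller type.
\end{proposition}
\begin{proof}
\emph{Step 1: the blow-up.} In Lemma \ref{normal}, $F_0$ is quasi-homogeneous of some degree $N$ for positive integer weights $w=(w_1,w_2,w_3)$, and $w\cdot I<N$ for all $I$. Write
$$\rho:=\min_I\frac{\ord_z a_I}{N-w\cdot I}=\frac ba$$
with positive integers $a,b$. Substitute $z=s^az'$ and $x_i=s^{bw_i}x_i'$. Then $F=s^{bN}F'$, and
$$S=\Og_K[s,z',x_1',x_2',x_3']/(\pi-s^{am}z'^m,\ F')$$
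is the extended Rees algebra of the weight filtration on $\Og'[x_1,x_2,x_3]/(F)$. It is graded by $\Gamma\oplus\Z$, with
$$\deg s=(0,-1),\qquad \deg z'=(\deg z,a),\qquad \deg x_i'=(\deg x_i,bw_i).$$
The elements of $A$ of weight at least $j$ form an $\m_x$-primary ideal. We blow it up, for $j$ sufficiently divisible. The completed local rings of $\X'$ above $x$ are those of $S[1/z']_0$ and $S[1/x_i']_0$ along $s=0$.

At a point with $s=z'=0$ and some $x_i'\neq0$, the algebra $S$ is smooth over $\Og_K[s,z']/(\pi-s^{am}z'^m)$, because $F_0$ has an isolated singularity. If $r$ is the order of $\deg z$, the monomials of degree zero in $s,z'$ are the powers of $s^{ar}z'^r$. So $(am,m)$ is admissible, and these points give toric points of $\X'$ by Lemma \ref{quot}(ii).

For the other points we may set $z'=1$. The ring $S/(z'-1)$ is graded by the finite group $\Gamma'=(\Gamma\oplus\Z)/\langle\deg z'\rangle$, and its degree zero part is $S[1/z']_0$. We have $s^{am}=\pi$, and $\deg s$ has order $ar$. Condition (iii) for a chart is inherited from $R$, since $s$ becomes a unit after inverting $\pi$. The fibre $s=0$ is the affine surface
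$$G:=F_0(x')+\sum c_Ix'^I=0,\qquad c_I\in k\text{ not all zero}.$$
Its smooth points give toric points of $\X'$. It has only finitely many singular points, as $F_0$ has an isolated singularity. We check below that they are rational double points. They then give charts, and in particular $\X'$ is normal. By Proposition \ref{noncentred}, it suffices to show that each of these charts has smaller type, or has the same type and is not centred.

\emph{Step 2: types $D$ and $E$.} We drop the primes and write $G=x_1^2+\varphi(x_2,x_3)$. A singular point has type $A$ unless it is a triple point of $\varphi$.

In the second line of Lemma \ref{normal}, the second derivatives of $\varphi$ force a triple point to be the origin. Then $\varphi=x_2^2x_3+\beta(x_3)$ with $3\leq\ord\beta<n-1$, so the type is $D_{n'}$ with $n'<n$.

In the last two lines, $\varphi=x_2^3+\alpha(x_3)x_2+\beta(x_3)$. A triple point has the form $(0,\xi)$, with $\ord_\xi\alpha\geq2$ and $\ord_\xi\beta\geq3$. Its type is $D$ if one of these is an equality. Failing that, it is $E_6$ if $\ord_\xi\beta=4$, then $E_7$ if $\ord_\xi\alpha=3$, and then $E_8$ if $\ord_\xi\beta=5$. In the third line the type therefore drops unless $\ord_\xi\beta\geq d$ and $\ord_\xi\alpha\geq d-1$. This would mean $\beta=(x_3-\xi)^d$ and $\alpha=0$. Since $\beta$ has no term of degree $d-1$ and $p\nmid d$, we would get $G=F_0$, a contradiction. In the fourth line the type drops unless $\alpha=(x_3-\xi)^3$ and $\beta=0$, which again gives $G=F_0$.

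\emph{Step 3: type $A_{e-1}$.} Here $G=Q+\beta(x_3')$, and the singular points correspond to the multiple roots of $\beta$. The type drops unless $\beta=(x_3'-c)^e$ with $c\neq0$. In that case there is a single singular point, and $x_3'$ is a unit there. So the new chart is not centred unless $\deg x_3'=0$ in $\Gamma'$. The last condition says that $j=\rho w_3$ is an integer and that $\deg x_3=j\deg z$.

If this happens, we go back to Lemma \ref{normal} and replace $x_3$ by the homogeneous coordinate $x_3-\tilde cz^j$, where $\tilde c\in\Og_K$ lifts $c$. This preserves the form of $F$ and increases $\rho$. It can happen only finitely often. Indeed, the integers $j$ increase strictly, so otherwise the substitutions would converge to a presentation with all $a_I=0$.
\end{proof}

\begin{theorem}\label{local}
Let $X$ be a cohomologically tame surface. Suppose that $X$ has a model on which all but finitely many points are toric, and on which every other point has a chart. Then $X$ has a regular log smooth model.
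\end{theorem}
\begin{proof}
By Lemma \ref{resolve}(iii), no point is wild. So every non-toric point has a centred chart, by Proposition \ref{noncentred}. Apply Proposition \ref{step} to one of them. The new model again has no wild points, so we have replaced one centred chart by finitely many of smaller type. Since types are well-ordered, we reach a model all of whose points are toric. Now apply Lemma \ref{resolve}(ii).
\end{proof}

\section{Weights and minimal models}
\subsection{Weights under base change}
Let $L/K$ be finite, and let $(O,\m)$ be the valuation ring of a divisorial valuation $\nu$. Let $\tilde O$ be its normalisation in $K(X)\otimes_KL$, with Jacobson radical $\tilde\m$. Choose a generator $\tau$ of the $\Og_L$-module $\Hom_{\Og_K}(\m_L,\m_K)$, and extend it to a $K(X)$-linear map $K(X)\otimes_KL\to K(X)$. The $\tilde O$-module $\Hom_O(\tilde\m,\m)$ is generated by $y\mapsto\tau(\lambda y)$ for some $\lambda$. Computing $\omega_{\tilde O/\Og_K}$ by finite duality in two ways gives
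$$\omega^{\log}_{O/\Og_K}\otimes\Hom_O(\tilde\m,\m)=\omega^{\log}_{\tilde O/\Og_L}\otimes\Hom_{\Og_K}(\m_L,\m_K).$$
Hence, for an $n$-canonical form $\omega$ and any extension $\nu'$ of $\nu$,
\begin{equation}\label{bc}
\wt_{\nu'}(\omega_L)=\wt_\nu(\omega)-n\,\nu'(\lambda).
\end{equation}

\begin{lemma}\label{stable}
(i) If $L/K$ is tame, then $\wt(\omega_L)=\wt(\omega)$.\\
(ii) Let $\Y$ be proper and log smooth over $\Og_K$, with generic fibre birational to $X$. Every non-zero pluricanonical form with at most logarithmic poles along the boundary of $\Y_K$ is stable.
\end{lemma}
\begin{proof}
In (i), the extension $\tilde O/O$ is also tame. So both $\Hom$-modules are generated by the trace, and $\lambda$ is a unit.

In (ii), the scheme $\Y$ is log canonical with respect to its boundary. Moreover $\det\Omega^{1,\log}_{\Y/\Og_K}=\Og(K^{\log}_\Y+H)$, where $H$ is the horizontal part of the boundary. Hence $\wt(\omega)$ is the minimum of $\wt_\nu(\omega)$ over the components of $\Y_k$. The same is true for the fs base change to $\Og_L$. This is log smooth and finite over $\Y$, and its log differentials are pulled back from $\Y$. So the two minima agree (compare \cite{JN}).
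\end{proof}

We shall use the following results for normal threefolds which are flat and projective over $\Og_K$. The terminology is that of \cite{Kol}.
\begin{itemize}
\item Projective log resolutions exist \cite{CP,CJS}. For a $\Q$-factorial dlt pair with pseudo-effective log canonical divisor, the minimal model program can be run and terminates \cite{BMP}.
\item A nef log canonical divisor of a klt pair is semiample \cite[Theorem 1.1]{BBS}.
\item On a $\Q$-factorial dlt pair, all divisorial sheaves are Cohen--Macaulay. The log canonical centres are the strata of the reduced boundary, and they are normal \cite[Theorem 3 and \S3]{BK}.
\end{itemize}
A \emph{dlt model} will mean a $\Q$-factorial model $\X$ such that $(\X,D)$ is dlt, where $D$ is the reduced special fibre. We consider the following condition on it.
\begin{itemize}
\item Condition $(*)$: \emph{For every point $x$ and every factorisation $\pi=uh^p$ in $\Og_{\X,x}$ with $u-1\in\m_x$, the triple $(\X,D,(\pi,u-1)^{1-1/p})$ is log canonical near $x$.}
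\end{itemize}
The condition is empty if all multiplicities of $\X_k$ are prime to $p$.

\begin{proposition}\label{mmp}
Let $\Delta$ be a $\Q$-divisor on a surface $X$ with strict normal crossings support and coefficients in $[0,1)$, such that $K_X+\Delta$ is nef. Let $L=K(\pi^{1/p})$. Suppose that $\wt(\omega_L)\geq\wt(\omega)$ for all non-zero $\omega\in H^0(X,n(K_X+\Delta))$ and all sufficiently divisible $n$. Then $X$ has a dlt model which satisfies $(*)$.
\end{proposition}
\begin{proof}
Take a projective log resolution of some model, together with its special fibre and the closure of $\Delta$. As boundary, take the sum of the reduced special fibre, the strict transform of $\Delta$, and the horizontal exceptional divisors with coefficient slightly less than $1$. Run the minimal model program. On the generic fibre, the log canonical divisor is the pullback of the nef divisor $K_X+\Delta$ plus an effective divisor whose support is the whole exceptional locus. So the result $\X$ has generic fibre $X$, and it is a dlt model.

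Let $\bar\Delta$ be the closure of $\Delta$. The pair $(\X,D-\epsilon\X_k+\bar\Delta)$ is klt for small $\epsilon>0$, and $\X_k$ is principal. Hence $K^{\log}_\X+\bar\Delta$ is semiample.

Let $x,u,h$ be as in $(*)$. Choose a global section $\omega$ of $n(K^{\log}_\X+\bar\Delta)$ which is a generator near $x$. Log canonicity gives $\wt(\omega)\geq0$, so $\wt(\omega_L)\geq0$. Let $\nu$ be a divisorial valuation centred near $x$, and let $a(\nu)$ be its log discrepancy for $(\X,D)$, scaled in the same way as $\nu$. Then $\wt_\nu(\omega)\leq n\,a(\nu)$. By (\ref{bc}), we get $a(\nu)\geq\nu'(\lambda)$ for every extension $\nu'$.

It remains to bound $\lambda$. We may take $\tau(\sum_{i=0}^{p-1}c_i\pi^{i/p})=c_0$. Every $\psi\in\Hom_O(\tilde\m,\m)$ satisfies $\nu(\psi(y))\geq\min_{\nu'}\nu'(y)$. To see this, scale $y$ by a power of a uniformiser $t$ of $O$ until the minimum lies in $(0,\nu(t)]$. Now put $w=\pi^{1/p}/h$, so that $w^p=u$ and $\tau((w-1)^{p-1})=1$. We apply the inequality to $\psi=\tau(\lambda\,\cdot)$ and $y=(w-1)^{p-1}/\lambda$. For some $\nu'$, this gives
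$$\nu'(\lambda)\geq(p-1)\,\nu'(w-1)\geq(1-1/p)\min\{\nu(u-1),\nu(\pi)\}.$$
The second inequality holds because $(w-1)^p\equiv u-1$ modulo $p$. This proves $(*)$.
\end{proof}

\subsection{The local structure of dlt models}
The second step of the next proof is a version, for pairs, of the fact that cyclic covers of strongly $F$-regular singularities are strongly $F$-regular. That fact is due to Watanabe when the index is prime to $p$, and to Carvajal-Rojas \cite[Proposition 4.21]{CR} in general.

\begin{proposition}\label{structure}
Let $\X$ be a dlt model which satisfies $(*)$. Then all but finitely many points of $\X$ are toric, and every other point has a chart.
\end{proposition}
\begin{proof}
Let $Z_1,\dots,Z_n$ be the components of $D$ through a point $x$, with multiplicities $m_1,\dots,m_n$. Near $x$, their intersection $V$ is normal of dimension $d=3-n$. Adjunction gives $(K_\X+D)|_V=K_V+\Delta_V$, with $(V,\Delta_V)$ klt at $x$. If $n=1$, the coefficients of $\Delta_V$ are standard, i.e., of the form $1-1/j$ \cite[\S3.3 and Chapter 4]{Kol}. We put $A=\widehat\Og_{\X,x}$, and write $\Og_V$ for the completed local ring of $V$.

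\emph{Step 1: a graded cover.} Let $N$ be the free Abelian group on the symbols $Z_1,\dots,Z_n,K_\X$. Let $N_0$ be the subgroup of divisors which are Cartier at $x$, and put $\Gamma=N/N_0$. Choose local equations $f_E$ for $E\in N_0$, multiplicative in $E$. Identifying $A(E')$ with $A(E'+E)$ by means of $f_E$, we obtain a $\Gamma$-graded algebra
$$R=\bigoplus_{[E]\in\Gamma}A(E).$$
For $\gamma\neq0$ we have $R_\gamma R_{-\gamma}\subseteq\m_A$. So $R$ is local, with homogeneous maximal ideal. It is Cohen--Macaulay by \cite{BK}, and it is Gorenstein because $\Hom_A(R,\omega_A)\cong R$. It satisfies condition (iii) for a chart, as $X$ is regular.

Let $z_i\in A(Z_i)$ be the canonical section. Then $\pi=uz^m$ for a unit $u\in A$. We distinguish two cases.
\begin{itemize}
\item[(a)] $\X_k\notin pN_0$. Then $m$ is admissible, and $\X_k$ is a prime-to-$p$ multiple of a primitive element of $N_0$. By Hensel's lemma, we can choose the $f_E$ so that $u=1$.
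\item[(b)] $\X_k\in pN_0$. We choose the $f_E$ on $\Og_{\X,x}$, and scale them so that $v:=u-1\in\m_x$. Then $z^m=h^p$ with $h\in\Og_{\X,x}$.
\end{itemize}
In case (b), condition $(*)$ and adjunction show that $v|_V\neq0$ (so $d>0$), and that $(V,\Delta_V+(1-\frac1p)\dv v)$ is log canonical. Since $1-\frac1p\geq\frac67$, the pair $(V,\Delta_V+\frac56\dv v)$ is klt. If $d=2$, then $\dv v$ must be reduced and has no component in common with $\Delta_V$, so this pair has standard coefficients. To treat both cases together, we put $v=1$ in case (a).

A klt surface pair with standard coefficients is strongly $F$-regular when $p>5$ \cite[Theorem 3.1]{HX}, and so is a klt pair on a curve. Thus $(V,\Delta_V+\frac56\dv v)$ is strongly $F$-regular.

\emph{Step 2: the ring $B=R/(z_1,\dots,z_n)$.} We claim that, for each non-zero $b\in B$, there is a power $q=p^e$ such that
\begin{equation}\label{split}
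B\to F^e_*B,\quad 1\mapsto b\,v^{\lceil5q/6\rceil},\quad\text{splits}.
\end{equation}
The $z_i$ form a regular sequence, so $B$ is a Gorenstein $k$-algebra of dimension $d$. The modules $B_\gamma$ are Cohen--Macaulay, and $(\X,D)$ has normal crossings at the generic point of $V$. Hence $B_0=\Og_V$, each $B_\gamma$ is torsion-free of rank one, and products of non-zero homogeneous elements are non-zero.

Let $\delta$ be the class of $K_\X+D$. The residue identifies $B_\delta$ with $\operatorname{Ext}^n_A(\Og_V,\omega_A)=\omega_V$. By graded local duality, a socle generator $\eta$ of $H^d_\m(B)$ is a socle generator of $H^d_\m(B_\delta)=H^d_\m(\omega_V)$. The residue also gives maps
$$B_{q\delta}\to\Og_V(\lfloor q(K_V+\Delta_V)\rfloor),$$
compatible with $q$-th powers.

Let $0\neq c\in\Og_V$. By the local cohomology criterion for strong $F$-regularity \cite[\S2]{HW}, the image of $c\,v^{\lceil5q/6\rceil}F^e(\eta)$ in $H^d_\m(\Og_V(\lfloor q(K_V+\Delta_V)\rfloor))$ is non-zero for some $q$. Given $b$, choose a non-zero homogeneous component $b_\gamma$, and take $c\in b_\gamma B_{-\gamma}$. We find $b_\gamma v^{\lceil5q/6\rceil}F^e(\eta)\neq0$. The different components of $b$ contribute in different degrees, so $b\,v^{\lceil5q/6\rceil}F^e(\eta)\neq0$. As $H^d_\m(B)$ is the injective hull of $k$ over the complete ring $B$, this proves (\ref{split}).

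In particular, $B$ is strongly $F$-regular. Being Gorenstein of dimension at most two, it is regular or a rational double point.

\emph{Step 3: conclusion at $x$.} In case (a), either $B$ is regular and $x$ is toric by Lemma \ref{quot}(i), or $n=1$ and $R$ is a chart. In case (b), the point $x$ is toric by the same lemma whenever $B$ is regular and $v\notin\m_B^2$. If $d=1$, this follows at once from (\ref{split}).

So consider case (b) with $d=2$, and write $B=k[[x_1,x_2,x_3]]/(G)$. By Fedder's criterion, (\ref{split}) gives $b\,v^{\lceil5q/6\rceil}G^{q-1}\notin(x_1^q,x_2^q,x_3^q)$, for any lifts of $b$ and $v$. Take $b$ to be a non-unit. For any positive weights $w_i$, the weighted orders then satisfy
$$w(G)+\tfrac56w(v)<w_1+w_2+w_3.$$
If $B$ is singular, the weights $(1,1,1)$ show that $v\notin\m_B^2$. So, whether or not $B$ is singular, we can choose the presentation with $x_3=v$. The weights $(\frac12,\frac13,1)$ now exclude that $G(x_1,x_2,0)\in(x_1^2)+(x_1,x_2)^3$, for any choice of $x_1,x_2$. Hence $G(x_1,x_2,0)$ has a non-zero linear part or a non-degenerate quadratic part. In the first case $x$ is toric.

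In the second case, $B\cong k[[x_1,x_2,v]]/(x_1x_2-g(v))$, and $g\neq0$ because $B$ is normal. Put $R^+=R[\theta]/(\theta^m-u)$, graded by $\Gamma\oplus\Z/m\Z$ with $\deg\theta=(0,1)$. The element $z^+=\theta z$ has degree of order $m$, and $(z^+)^m=\pi$. The ring $R^+/(z^+)$ has the equation $x_1x_2=g(\theta^m-1)$. So a local factor of $R^+$ is a chart of type $A$.

\emph{Step 4: finiteness.} The algebras $R$ and $R^+$ can be constructed over the henselisation of $\Og_{\X,x}$, and hence over an \'etale neighbourhood of $x$. When they give a chart, their special fibre has isolated singularities. By Lemma \ref{quot}(ii), all points near $x$, other than $x$ itself, are then toric. This also holds when $x$ is toric, so there are only finitely many non-toric points.
\end{proof}

Combining this with Theorem \ref{local}, we obtain

\begin{theorem}\label{dlt}
A cohomologically tame surface has a regular log smooth model as soon as it has a dlt model satisfying $(*)$. This applies in the situation of Proposition \ref{mmp}, and also if there is a dlt model all of whose multiplicities are prime to $p$.\qed
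\end{theorem}

\section{The discriminant of a fibration}
We recall a theorem of Saito \cite[Theorem 1]{Sai}. Let $U$ be the complement of a normal crossings divisor in a regular Noetherian scheme $Y$. Consider a smooth proper curve of genus $g$ over $U$, with a divisor which is finite \'etale of degree $r$, where $2g-2+r>0$. Suppose that this divisor and the $N$-torsion of the Jacobian are tamely ramified along $Y\setminus U$, for some $N\geq3$ invertible on $Y$. Then the pair extends to a regular projective $Y$-scheme with normal crossings boundary which is log smooth over $Y$.

\begin{proposition}\label{disc}
Let $f\colon X\to C$ be as in Theorem \ref{fibred}. Assume that $f$ is relatively minimal and that $X$ is cohomologically tame. Then the set $\Sigma\subset C$ over which $f$ is not smooth consists of tame points. Moreover, for every finite set $\Sigma'$ of tame points of $C\setminus\Sigma$, all non-zero forms in $H^0(X,n(K_X+f^*\Sigma'))$ are stable.
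\end{proposition}
\begin{proof}
Choose an odd prime $\ell$ which is a primitive root modulo $p$. As $2g<p-1$, the order of $\mathrm{GL}_{2g}(\F_\ell)$ is prime to $p$. Let $U=C\setminus\Sigma$, and let $J$ be the Jacobian of $X_U\to U$. Then $J[\ell]$ is tame at every discrete valuation of $K(C)$ of residue characteristic $p$. So $J$ becomes semistable there after a tame extension, and $J[r]$ is tame for all $r$ prime to $p$.

If $g=1$, choose a line bundle $\mathscr L$ on $X_U$ of positive relative degree $r$ prime to $p$. The points $y$ of the fibres with $\Og(ry)\cong\mathscr L$ form a $J[r]$-torsor, which is also tame. Using this divisor if $g=1$, and the empty one otherwise, we can therefore apply Saito's theorem over any regular base with function field $K(C)$ and normal crossings boundary which occurs below.

\emph{Step 1: $P$ fixes the geometric points of $\Sigma$.} Let $\sigma\in P$. Write $t_\sigma(\cdot)$ for the alternating sum of the traces of $\sigma$ on compactly supported cohomology, and $\chi=t_1$. The sheaf $R^1f_*\F_\ell|_U$ has monodromy group of order prime to $p$, so it has the same wild ramification as $\F_\ell^{2g}$. By Vidal's theorem \cite{Vid}, the alternating Brauer traces of $\sigma$ on the compactly supported cohomology of these two sheaves agree. Writing $X_c$ for the fibre over $c\in\Sigma(\Ka)$, we get
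$$t_\sigma(X)=(2-2g)\,t_\sigma(C)+\sum_{\sigma c=c}\big(t_\sigma(X_c)-(2-2g)\big).$$
Both $X$ and $C$ are cohomologically tame. Subtracting this formula from the one for $\sigma=1$ gives
$$0=\sum_{\sigma c\neq c}\big(\chi(X_c)-(2-2g)\big)+\sum_{\sigma c=c}\big(\chi(X_c)-t_\sigma(X_c)\big).$$
The terms of the second sum are non-negative. Indeed, $\sigma$ acts by a permutation on $H^2(X_c)$, and it acts trivially on $H^1(X_c,\F_\ell)$, which has dimension at most $2g$.

For the first sum, let $E=(X_c)_{\mathrm{red}}$. Since $K_X$ is $f$-nef,
$$\chi(X_c)\geq2\chi(\Og_E)=-E^2-K_X\cdot E\geq2-2g.$$
Equality forces $E$ to be smooth. As $c\in\Sigma$, the fibre is then multiple and $g=1$. So $\sigma$ can only move points under such fibres. There are fewer than $p$ of them, so it moves none.

\emph{Step 2: the points $c\in\Sigma$ are separable over $K$.} Only $\operatorname{char}K=p$ needs an argument. Saito's theorem gives a regular log smooth model $Y$ of the generic fibre over $\Og_{C,c}$. It dominates $X\times_C\Spec\Og_{C,c}$, and the strata of its special fibre are smooth over $\kappa(c)$.

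We claim that $f$ fails to be smooth at some closed point $y$ over $c$ with $\kappa(y)/\kappa(c)$ separable. If some non-smooth point is the image of a component of $Y_c$, then it has this property. Otherwise $Y\to X$ is an isomorphism near the non-smooth locus of $X_c$. That locus is then a union of strata, which proves the claim.

At such a point, the map $f^*\Omega^1_{C/K}\to\Omega^1_{X/K}\otimes\kappa(y)$ is zero. Hence so is $\Omega^1_{\kappa(c)/K}\otimes\kappa(y)\to\Omega^1_{\kappa(y)/K}$. This last map is an isomorphism, so $\Omega^1_{\kappa(c)/K}=0$. Together with Step 1, this shows that $c$ is tame.

\emph{Step 3.} A curve with a tame point has infinitely many, so we may enlarge $\Sigma'$ until $C\setminus(\Sigma\cup\Sigma')$ is hyperbolic. As in \cite[\S5]{OS}, Saito's theorem first gives a regular log smooth model $\C$ of $(C,\Sigma\cup\Sigma')$. It then gives a log smooth $\Y\to\C$ which agrees with $f$ away from $\Sigma\cup\Sigma'$. The pair $(X,f^*\Sigma')$ is log canonical, so the forms in question have at most logarithmic poles along the boundary of $\Y_K$. Lemma \ref{stable}(ii) applies.
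\end{proof}

\section{Logarithmic good reduction}
It remains to assemble the results. One class of surfaces needs a direct construction.

\begin{lemma}\label{conic}
Let $X\to C$ be a conic bundle, where $X$ is a cohomologically tame surface which is not exceptional. Then $X$ has a regular log smooth model.
\end{lemma}
\begin{proof}
The surface $X$ is defined by a quadratic form $q$ on a vector bundle of rank three over $C$, with values in a line bundle. As $X$ is smooth, the discriminant divisor $\Sigma$ is \'etale over $K$. The differences of the components of the singular geometric fibres are linearly independent in $H^2$, so $\Sigma$ is tame. The curve $C$ is cohomologically tame, and it has tame points if its genus is at most one. Adding such points if necessary, we get from Saito's theorem a regular log smooth model $\C$ of $C$ on which the closure $\bar\Sigma$ and the special fibre have normal crossings. We may assume that the crossings are strict.

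Let $\mathfrak C\to\C$ be the stack of square roots of the components of $\C_k$. At the generic point of a component, diagonalise $q$ and rescale the basis on $\mathfrak C$ so that $q$ becomes unimodular. Reflexive sheaves on the regular two-dimensional stack $\mathfrak C$ are locally free. So $q$ extends to $\mathfrak C$, with discriminant $\bar\Sigma$. Let $\mathfrak X$ be the resulting conic bundle. It is smooth over $\mathfrak C$, except at points with local equation $x_1x_2=t$, where $t$ defines $\bar\Sigma$.

Since $\Sigma$ is tame, $\bar\Sigma$ only meets components whose multiplicity is prime to $p$. Hence $\mathfrak X$ is regular and satisfies (\ref{crit}), with the unit $u$ coming from $\C$. Its stabilisers are Abelian $2$-groups. By Lemma \ref{quot}(i), its coarse space is a model of $X$ all of whose points are toric. We conclude by Lemma \ref{resolve}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
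The implication (i)$\Rightarrow$(ii) follows from \cite{Nak} and Lemma \ref{stable}(ii), and (ii)$\Rightarrow$(iii) is clear. Assume (iii).

The surface $X$ is obtained from a minimal surface by blowing up closed points with separable residue fields. The minimal surface has nef canonical divisor, or is a conic bundle, or is a del Pezzo surface of Picard rank one \cite[III.2]{Kol96}. The classes of the geometric exceptional curves are linearly independent, so all centres are tame, and the minimal surface satisfies (iii). By Lemma \ref{blowup}, we may assume that $X$ is minimal.

If $K_X$ is nef, we apply Proposition \ref{mmp} with $\Delta=0$, and then Theorem \ref{dlt}. Conic bundles are covered by Lemma \ref{conic}. So let $X$ be a del Pezzo surface of Picard rank one and degree $d$.

If $d>6$, then $X$ is $\Ps^2$ or a quadric, since $\operatorname{Br}K=0$. After diagonalising its equation, a quadric has a smooth $\mu_2$-equivariant model over $\Og_K[\sqrt\pi]$. Lemmas \ref{quot}(ii) and \ref{resolve}(ii) apply to the quotient.

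If $d\leq6$, a general anticanonical pencil has an \'etale base locus of degree $d<p$. Blowing it up gives a cohomologically tame surface with a relatively minimal genus one fibration over $\Ps^1$. There are no multiple fibres, and the generic fibre has a divisor of degree $d$. This fibre is regular, hence smooth because $p>3$. Let $F_1,F_2$ be two smooth members of the pencil, and put $\Delta=\frac12(F_1+F_2)$, so that $K_X+\Delta\sim_\Q0$. Sections of $n(K_X+\Delta)$ pull back to forms with at most logarithmic poles along the two corresponding fibres. They are stable by Proposition \ref{disc}. Again Proposition \ref{mmp} and Theorem \ref{dlt} apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Regular pluricanonical forms and their weights are birational invariants, which gives (i). For (ii), suppose that $X_L$ has logarithmic good reduction, with $L/K$ tame. Then $X$ is cohomologically tame. For any finite $M/K$, the extension $LM/M$ is tame. So Lemma \ref{stable} gives
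$$\wt(\omega_M)=\wt(\omega_{LM})=\wt(\omega_L)=\wt(\omega).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibred}]
Let $X$ be cohomologically tame. By Lemma \ref{blowup}, we may assume that $f$ is relatively minimal. Then $K_X$ is $f$-nef. By the cone theorem, $K_X+\frac12f^*\Sigma'$ is nef for a large enough set $\Sigma'$ of tame points outside $\Sigma$. Now combine Propositions \ref{disc} and \ref{mmp} with Theorem \ref{dlt}.

If $X$ is a cohomologically tame Enriques surface, then $P$ acts trivially on its geometric Picard group. Over a finite tame extension, $X$ therefore has a genus one fibration over $\Ps^1$ with two multiple fibres and a divisor of degree two on the generic fibre. The first part and Corollary \ref{cor}(ii) finish the proof.
\end{proof}

We end with the example announced in the introduction.

\begin{proposition}
Assume that $K$ contains the $p$-th roots of unity if $\operatorname{char}K=0$. Then there is a cohomologically tame surface $X$ with a smooth fibration of genus $g=(p-1)/2$ over an elliptic curve, admitting a section, such that no surface birational to $X$ has logarithmic good reduction.
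\end{proposition}
\begin{proof}
Let $G=\Z/p\Z$. Choose an elliptic curve $\mathscr E$ over $\Og_K$ which contains $G$ as a closed subgroup, for instance a constant ordinary curve or a canonical lift. Let $E$ be its generic fibre. Let $F$ be the curve $y^2=x^p+1$ if $\operatorname{char}K=0$, and $y^2=x^p-x$ otherwise. Then $F$ has genus $g$, and $G$ acts on it with quotient $\Ps^1$, fixing the point at infinity. Twisting by a non-trivial character $\Gal(\Ks/K)\to G$ if necessary, we may assume that $P$ acts non-trivially on $H^1(F_{\Ka},\Q_\ell)$.

Put $X=(E\times F)/G$. The map $X\to E/G$ is smooth with a section, and $X$ has the same $\Q_\ell$-cohomology as $E\times\Ps^1$. So $X$ is cohomologically tame.

Suppose that a surface birational to $X$ had a proper log smooth model $\Y$, which we may take to be regular. The rational map from $\Y$ to the Abelian scheme $\mathscr E/G$ is then a morphism. Pulling back the \'etale cover $\mathscr E\to\mathscr E/G$ gives a log smooth model of a surface birational to $E\times F$. The first cohomology of that surface is not tame, contrary to \cite{Nak}.
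\end{proof}

\end{document}
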